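\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\begin{center}
{\Large\bf On the local Hamiltonian structure of vector fields\\ at critical points}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A vector field on $\R^{n+1}$ has $n$ independent Hamiltonian structures of rank 2 near any non-critical point. We compute the corresponding number at generic points of a manifold of critical points. It is $0$, $n-r$ or $n$, where $r$ is the rank of the ratios of the normal eigenvalues. When it is $0$, Poisson tensors of every rank are excluded, and the differentiability needed for this is sharp. We also determine all linear vector fields which are Hamiltonian for some Poisson tensor, and all linear parts of Hamiltonian vector fields.
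\end{abstract}

\section{Introduction}

Because a Poisson tensor may degenerate, a flow can be Hamiltonian without preserving volume, and even while it relaxes to equilibrium. One would like to know which flows admit such a description. Crehan answered the local question away from critical points \cite{crehan}. There every smooth vector field on $\R^{n+1}$ is Hamiltonian for $n$ independent Poisson tensors of rank 2, with a common Hamiltonian. G\"urses, Guseinov and Zheltukhin later obtained a result of the same kind \cite{ggz}. Both rely on a full set of independent local integrals, which is usually missing at a critical point.

Much of the later work gives sufficient conditions. Hojman built a rank 2 tensor from an integral and a symmetry \cite{hojman}. His construction has been applied to nonholonomic systems \cite{bbm} and to homogeneous systems \cite{tsiganov}. Avenda\~no-Camacho et al.\ gave criteria for a tensor of the form $v\wedge Y$ to make $v$ Hamiltonian, allowing $v$ to have zeros \cite{agrv}. Bolsinov, Borisov and Mamaev studied integrable and measure preserving systems near invariant manifolds \cite{bolsinov}.

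At critical points, Garc\'{\i}a and Hern\'andez-Bermejo treated zero-Hopf points in $\R^3$ for tensors of constant rank \cite{garcia}. Linear fields have been analysed for constant structures by Giordano, Marmo and Rubano \cite{gmr} and by Alishah \cite{alishah}. Linearisations and normal forms are understood when the Poisson tensor is given in advance \cite{opr}, \cite{mz}. We know of no earlier criterion for a general class of critical points which is computed from the vector field alone and allows for all Poisson tensors.

We give such a criterion for generic points of a manifold of critical points of any dimension $d$. Let $r$ be the rank of the map which assigns to a critical point the ratios of its normal eigenvalues. Theorem~\ref{th:main} says that the field is Hamiltonian exactly when $r<d$. The largest number of independent rank 2 structures is then $n$ at a saddle and $n-r$ at a node. In particular, almost every field which vanishes on a given $d$ dimensional submanifold is locally Hamiltonian if $2d\ge n+1$, and almost none is otherwise. These statements concern tensors of class $C^k$, $2\le k<\infty$. Theorem~\ref{th:c1} shows that the obstruction can disappear completely in class $C^1$, which is the class used in \cite{crehan}. Theorems~\ref{th:linear} and \ref{th:jets} settle the problem for linear fields and for linear parts, with no genericity assumption.

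\section{The local structure of vector fields at critical points}

Let $v$ be a $C^\infty$ vector field on an open subset of $\R^{n+1}$. A {\em Hamiltonian structure of class $C^k$}, $k\ge1$, for $v$ on an open set $U$ is a Poisson tensor $\Lambda\in C^k(U)$ together with a function $\Phi\in C^{k+1}(U)$ such that $v^i=\sum_j\Lambda^{ij}\partial_j\Phi$. The rank of $\Lambda$ is unrestricted and may vary. With $\{f,g\}=\sum\Lambda^{ij}\partial_if\,\partial_jg$ we have $vf=\{f,\Phi\}$, and the Jacobi identity gives
\begin{equation}\label{inv}
v\{f,g\}=\{vf,g\}+\{f,vg\}.
\end{equation}

We say that $\Lambda$ has {\em rank 2} if its rank is nowhere greater than 2. A {\em family} is a finite set of rank 2 structures with the same $\Phi$. It is {\em independent} if its tensors are linearly independent at each point of an open dense subset of $U$. It is {\em compatible} if all their constant linear combinations are Poisson tensors. We write $N_k(p)$ for the largest size of an independent family of class $C^k$ on a neighbourhood of $p$.

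At a point where $v\ne0$, the image of a rank 2 structure is a plane containing $v$. Hence
\begin{equation}\label{wedge}
\Lambda=v\wedge Y,\qquad (v\wedge Y)^{ij}=v^iY^j-Y^iv^j,
\end{equation}
for a vector $Y$ which is unique modulo $v$. It follows that $N_k(p)\le n$ unless $v$ vanishes identically near $p$. Crehan's construction gives $N_k(p)=n$ when $v(p)\neq0$. To produce families at critical points we use the following form of Hojman's construction \cite{hojman}, \cite{agrv}.

\begin{lemma}\label{lem:hojman}
Suppose that $v\Phi=0$, $Y\Phi=1$ and $Z_l\Phi=0$ for $l=1,\ldots,N-1$. Suppose also that $[Y,v]$ and the $[Z_l,v]$ are multiples of $v$, and that $v,Y,Z_1,\ldots,Z_{N-1}$ are independent on an open dense set. Then the $N$ tensors $v\wedge Y$ and $v\wedge(Y+Z_l)$ form a compatible independent family with Hamiltonian $\Phi$.
\end{lemma}

\noindent Indeed, for any constant linear combination $X$ of $Y$ and the $Z_l$, the Schouten bracket of $v\wedge X$ with itself is $\pm2[X,v]\wedge v\wedge X=0$. The Hamiltonian field of $\Phi$ for this tensor is $(X\Phi)v$. Independence is immediate.

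Now let $p$ lie on a smooth $d$ dimensional submanifold $C$ of critical points. We allow $d=0$, and we suppose that the codimension $m=n+1-d$ is positive. For $c\in C$ the linearisation $Dv(c)$ vanishes on $T_cC$ and so acts on $\R^{n+1}/T_cC$. Its eigenvalues $\lambda_1(c),\ldots,\lambda_m(c)$ on this quotient are the {\em normal eigenvalues}. We call $p$ {\em nonresonant} if at $p$
\begin{equation}\label{nr}
\re\lambda_i\ne\sum_j\nu_j\re\lambda_j
\quad\mbox{for all $i$ and all integers $\nu_j\ge0$ with }\sum_j\nu_j\ge2.
\end{equation}
This implies $\sum\nu_j\re\lambda_j\neq0$ whenever $\sum\nu_j\geq1$, so that no $\re\lambda_j$ vanishes. The point is a {\em node} if the real parts all have one sign, and a {\em saddle} otherwise.

Our substitute for the straightening-out theorem is a theorem of Takens \cite{takens} (see also \cite{duignan} for manifolds of critical points). Suppose that, at a zero of a $C^\infty$ vector field, the eigenvalues off the imaginary axis satisfy (\ref{nr}). The theorem states that for every finite $K$ there are $C^K$ co-ordinates $(c,x)$, centred at the zero, in which
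$$\dot c=f(c),\qquad \dot x=A(c)x .$$
Here $Df(0)$ carries the eigenvalues on the imaginary axis and $A(0)$ carries the others.

In our case $c$ has $d$ components. All critical points near $p$ have $x=0$, so $C$ coincides with $\{x=0\}$ near $p$, and $f=0$. We may replace $c$ by any smooth chart of $C$. If the $\lambda_i(p)$ are distinct, then the $\lambda_i$ are smooth functions on $C$, and we can diagonalise $A(c)$ by a linear change of $x$ depending on $c$. We take $x_i$ real when $\lambda_i$ is real, and use conjugate complex co-ordinates for conjugate eigenvalues. Since $K$ was arbitrary, we obtain the following canonical form.

\begin{lemma}\label{lem:canonical}
Near a nonresonant point with distinct normal eigenvalues there are, for every finite $K$, co-ordinates of class $C^K$ in which
\begin{equation}\label{canonical}
v=\sum_{i=1}^m\lambda_i(c)E_i,\qquad E_i=x_i\frac{\partial}{\partial x_i}.
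\end{equation}
\end{lemma}

\noindent A structure which is smooth in these co-ordinates is of class $C^k$ in the original ones, provided that $K\geq k+1$.

Write $\lambda=(\lambda_1,\ldots,\lambda_m)$ and define the {\em ratio map}
$$\sigma=(\lambda_2/\lambda_1,\ldots,\lambda_m/\lambda_1):C\longrightarrow\mathbb{C}^{m-1}.$$
A real tangent vector $w$ satisfies
\begin{equation}\label{kernel}
d\sigma(w)=0\quad\Longleftrightarrow\quad d\lambda(w)=s\lambda\ \mbox{ for some scalar } s.
\end{equation}
The scalar $s$ is real, because conjugation permutes the $\lambda_i$.

Suppose that $\sigma$, as a real map, has constant rank $r<d$ near $p$. Choose the chart so that $\sigma$ does not depend on $c_1,\ldots,c_{d-r}$, and put $\partial_a=\partial/\partial c_a$. By (\ref{kernel}),
$$[\partial_a,v]=\sum_i(\partial_a\lambda_i)E_i$$
is a multiple of $v$ for $a\le d-r$. The real and imaginary parts of the $E_i$ supply $m$ real fields which commute with $v$ and are independent where $\prod x_i\ne0$. The field $v$ is a combination of them with coefficients depending on $c$. Discard one whose coefficient is non-zero at $p$, and call the others $F_1,\ldots,F_{m-1}$. Lemma~\ref{lem:hojman} applies with
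$$\Phi=c_1,\qquad Y=\partial_1,\qquad \{Z_l\}=\{\partial_2,\ldots,\partial_{d-r},F_1,\ldots,F_{m-1}\}.$$
It gives $d-r+m-1=n-r$ structures.

At a saddle we can recover the remaining $r$ directions. Since $v\log|x_i|=\re\lambda_i$, the real fields
$$X_a=\partial_a+\sum_i\frac{\partial_a\lambda_i}{\re\lambda_i}\,\log|x_i|\;E_i,\qquad a>d-r,$$
commute with $v$ where $\prod x_i\neq0$. Let $m_i$ be the number of normal eigenvalues whose real part has the sign of $\re\lambda_i$, and put
$$u=\prod_i|x_i|^{\kappa_i(c)},\qquad \kappa_i=\frac{1}{m_i|\re\lambda_i|}.$$
Both signs occur, so $v\log u=1-1=0$. Therefore $e^{-1/u}X_a$ also commutes with $v$.

Put $\delta=\min|x_i|$. Near $p$ the function $u$ lies between two positive powers of $\delta$. Every derivative of $e^{-1/u}X_a$ is bounded by $e^{-1/u}$ times a constant times a power of $1/\delta$, and so tends to zero with $\delta$. These fields thus extend smoothly by zero across $\prod x_i=0$. They annihilate $c_1$, and where $\prod x_i\ne0$ they complete the previous fields to a frame. Adding them to the $Z_l$ completes the proof of the next lemma.

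\begin{lemma}\label{lem:exist}
Let $p$ be nonresonant with distinct normal eigenvalues, and let $\sigma$ have constant rank $r<d$ near $p$. For every finite $k$ there is a compatible independent family of class $C^k$ near $p$ with $n-r$ members. At a saddle there is one with $n$ members.
\end{lemma}

\noindent To show that this cannot be improved, we must examine an arbitrary Poisson tensor along $C$.

\section{An equation for the eigenvalues and the number of Hamiltonian structures}

Let $(\Lambda,\Phi)$ be a Hamiltonian structure of class $C^2$ near $p$, of any rank. For the moment we assume only that at $p$
\begin{equation}\label{weak}
\lambda_i\ne0,\qquad\mbox{and}\qquad
\lambda_i\ne\lambda_j,\quad \lambda_i+\lambda_j\notin\{0,\lambda_1,\ldots,\lambda_m\}\quad\mbox{for }i\ne j.
\end{equation}
These are open conditions. They hold at every nonresonant point with distinct normal eigenvalues.

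Write $O_j$ for $O(|x|^j)$. Taking the eigenvectors of $Dv$ along $C$ as co-ordinate directions, we get smooth co-ordinates with $C=\{x=0\}$ and
$$vc_a=O_2,\qquad vx_i=\lambda_i(c)x_i+q_i,\qquad q_i=O_2 .$$
When Lemma~\ref{lem:canonical} applies, its co-ordinates with $K\geq3$ serve equally well. We shall use one observation repeatedly. If $F$ is $C^2$ and $F=O_j$ with $j=1$ or $2$, then $v$ multiplies each term of degree $j$ in the Taylor expansion of $F$ in $x$ by its weight. The weight of $x_i$ is $\lambda_i$, and that of $x_ix_l$ is $\lambda_i+\lambda_l$.

Let $f$ be a smooth function of $c$. The left side of eqn (\ref{inv}) vanishes on $C$. Hence $\lambda_i\{x_i,f\}$ and $(\lambda_i+\lambda_j)\{x_i,x_j\}$ vanish on $C$, and by (\ref{weak}) we have $\{x_i,g\}=O_1$ for every smooth $g$. A smooth function $q=O_2$ is a sum of terms $q_{il}x_ix_l$ with smooth $q_{il}$. The Leibniz rule therefore gives $\{q,g\}=O_2$. Eqn (\ref{inv}) now reads
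$$v\{x_i,f\}=\lambda_i\{x_i,f\}+x_i\{\lambda_i,f\}+O_2 .$$
For $l\ne i$ we have $\lambda_l\ne\lambda_i$, so the coefficient of $x_l$ in $\{x_i,f\}$ vanishes. Thus
\begin{equation}\label{defY}
\{x_i,f\}=x_i\,Y_if+O_2
\end{equation}
for complex vector fields $Y_1,\ldots,Y_m$ on $C$ of class $C^1$. They play the part of a contravariant connection, in the sense of \cite{fernandes}, on each eigenline.

For $i\ne j$, eqn (\ref{inv}) gives
\begin{equation}\label{xx}
\begin{split}
v\{x_i,x_j\}-(\lambda_i+\lambda_j)\{x_i,x_j\}
={}&x_j\{x_i,\lambda_j\}-x_i\{x_j,\lambda_i\}\\
&+\{q_i,x_j\}+\{x_i,q_j\}.
\end{split}
\end{equation}
The right side is $O_2$. Since $\lambda_i+\lambda_j$ is not one of the $\lambda_l$, the bracket $\{x_i,x_j\}$ has no linear terms, and so it is $O_2$. A second use of the Leibniz rule shows that the last two terms of (\ref{xx}) are $O_3$. The coefficient of $x_ix_j$ on the left of (\ref{xx}) is zero, and on the right it is $Y_i\lambda_j-Y_j\lambda_i$. Moreover, if $\varphi$ is the restriction of $\Phi$ to $C$, then $vx_i=\{x_i,\Phi\}=x_iY_i\varphi+O_2$. The eigenvalues therefore satisfy
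\begin{equation}\label{key}
Y_i\lambda_j=Y_j\lambda_i,\qquad Y_i\varphi=\lambda_i .
\end{equation}

What remains is linear algebra, in essence Cartan's lemma. Let $T$ be the complexification of $T_pC$. Let $L=d\lambda:T\to\mathbb{C}^m$, and let $G:\mathbb{C}^m\to T$ send the $i$th basis vector to $Y_i(p)$. Eqn (\ref{key}) says that $LG$ is symmetric and that $\lambda=G^Td\varphi$.

Suppose first that $L$ is not injective. Its kernel is stable under conjugation, so it contains a real vector $w\ne0$, and $d\sigma(w)=0$. Suppose instead that $L$ is injective. Then $\ker LG=\ker G$, and $\lambda$ annihilates this kernel. Hence
$$\lambda\in\im (LG)^T=\im LG\subset\im L .$$
So $d\lambda(w)=\lambda$ for a unique $w\in T$, and $w\neq0$. The conjugate of $w$ solves the same equations, so $w$ is real. Again $d\sigma(w)=0$ by (\ref{kernel}). We have proved the following.

\begin{lemma}\label{lem:obstruction}
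Assume (\ref{weak}). If $v$ has a Hamiltonian structure of class $C^2$ near $p$, of any rank, then the rank of $d\sigma$ at $p$ is less than $d$.
\end{lemma}

For rank 2 structures we can say more. We work in the co-ordinates of Lemma~\ref{lem:canonical}. Off $C$ write $\Lambda=v\wedge Y$ as in (\ref{wedge}). The real functions $f_a=Yc_a$ are well defined because $vc_a=0$. They are $C^2$ off $C$ because
$$\{x_i,c_a\}=\lambda_ix_if_a .$$
Comparison with (\ref{defY}) gives $x_i(\lambda_if_a-Y_ic_a)=O_2$ for each $i$. Let $x\to0$ along a ray on which no $x_i$ vanishes. We find that $Y_ic_a/\lambda_i$ is real and independent of $i$. Thus $Y_i=\lambda_iW$ for one real vector field $W$ on $C$, and (\ref{key}) becomes $W\sigma=0$, $W\varphi=1$. By using at each point an index for which $|x_i|$ is largest, we also get $f_a=Wc_a+O_1$.

Since $\Lambda=v\wedge Y$, any two functions of $c$ have zero bracket. Eqn (\ref{inv}) then gives $v\{x_i,c_a\}=\lambda_i\{x_i,c_a\}$, which means that $vf_a=0$. At a node every orbit near $p$ tends to a point $(c,0)$ in one direction of time, while staying near $p$. The constant value of $f_a$ on this orbit must be $Wc_a$.

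\begin{lemma}\label{lem:ranktwo}
Let $p$ be nonresonant with distinct normal eigenvalues. A rank 2 structure of class $C^2$ near $p$ determines a nowhere vanishing $C^1$ vector field $W$ on $C$ near $p$ with $W\sigma=0$. If $p$ is a node, then off $C$ the tensor is $v\wedge Y$, where the $c$ component of $Y$ at $(c,x)$ is $W(c)$.
\end{lemma}

\noindent Suppose that $p$ is a node and that $\sigma$ has constant rank $r$. At each point near $p$ and off $C$, the vector $Y$ lies in $\ker d\sigma\oplus\R^m$. This space has dimension $d-r+m$ and contains $v$. All rank 2 structures therefore take their values at that point in one space of dimension $n-r$. Together with Lemmas~\ref{lem:exist} and \ref{lem:obstruction} and the bound $N_k\le n$, this proves our main theorem.

\begin{theorem}\label{th:main}
Let $p$ be a nonresonant point of a $d$ dimensional manifold of critical points of a smooth vector field $v$ on $\R^{n+1}$. Suppose that the normal eigenvalues at $p$ are distinct and that their ratio map has constant rank $r$ near $p$.
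\begin{enumerate}
\item If $r=d$, then $v$ has no Hamiltonian structure of class $C^2$, of any rank, on any neighbourhood of $p$.
\item If $r<d$, then for every finite $k\ge2$
$$N_k(p)=\left\{\begin{array}{ll} n&\mbox{if $p$ is a saddle,}\\ n-r&\mbox{if $p$ is a node,}\end{array}\right.$$
and this number is attained by a compatible family.
\end{enumerate}
\end{theorem}

The hypotheses are generic. Fix $C$ and $p$, and consider the 2-jets at $p$ of fields vanishing on $C$. The matrix of the normal linearisation and its first derivatives along $C$ are free parameters of the jet. Multiple eigenvalues, and each of the countably many resonances, occur for a null set of matrices. When the eigenvalues are distinct, $\partial_a\lambda$ is the diagonal of the derivative of the matrix in an eigenbasis. It ranges freely over the real $m$ dimensional space of vectors with the same conjugation symmetry as $\lambda$.

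By (\ref{kernel}), outside a null set of jets the rank of $d\sigma$ at $p$ has its largest possible value $\min(d,m-1)$, and it is then constant near $p$. For these jets $r<d$ exactly when $d\ge m$. Hence almost every field vanishing on $C$ is Hamiltonian near $p$ if and only if
$$2d\ge n+1 .$$
In that case it has $n$ independent structures at a saddle and $d$ at a node.

The proof of Lemma~\ref{lem:obstruction} used two derivatives of $\Lambda$. We now show that one is not enough. Let $d\geq1$, and suppose that at $p$
$$-\beta<\re\lambda_i<-\alpha\quad\mbox{for all }i,\qquad 0<\alpha<\beta<2\alpha .$$
The eigenvalues need not be distinct. Condition (\ref{nr}) holds, so Takens' theorem gives co-ordinates of high finite class in which $\dot c=0$ and $\dot x=A(c)x$. Choose a Euclidean norm for which
$$-\beta|x|^2\le x\cdot A(c)x\le-\alpha|x|^2$$
when $c$ is small. Then $x=e^{tA(c)}z$, $|z|=1$, defines co-ordinates $(c,z,t)$ off $C$. In them $v=\partial_t$, and $x\to0$ means $t\to\infty$.

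We apply Lemma~\ref{lem:hojman} off $C$ in these co-ordinates, with $\Phi=c_1$ and $Y=\partial/\partial c_1$. For the $Z_l$ we take the other $\partial/\partial c_a$, and the orthogonal projections of $m-1$ basis vectors of $\R^m$ onto the tangent spaces of the sphere $|z|=1$. This gives a compatible independent family with $n$ members off $C$.

In the co-ordinates $(c,x)$ each member has the form $v\wedge(Y'+V)$. Here $Y'$ is a constant field in the $c$ directions and $V$ points in the $x$ directions. The field $V$ is a sum of terms $(\partial_ae^{tA})z$ and $e^{tA}\zeta(z)$ with $\zeta$ smooth. For $t\geq0$ we have $\|e^{tA}\|\le e^{-\alpha t}$, $\|e^{-tA}\|\le e^{\beta t}$ and
$$\partial_ae^{tA}=\int_0^te^{(t-s)A}(\partial_aA)\,e^{sA}\,ds .$$
So $V$ and its first derivatives with respect to $(c,z,t)$ are $O(t^2e^{-\alpha t})$ as $t\to\infty$. Furthermore
$$dz+Az\,dt=e^{-tA}\Big(dx-\sum_a(\partial_ae^{tA})z\,dc_a\Big),$$
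with $z\cdot dz=0$ and $z\cdot Az\le-\alpha$. Hence the first derivatives of $z$ and $t$ with respect to $(c,x)$ are $O(e^{\beta t})$.

Now $v=O(e^{-\alpha t})$, and $Dv$ is bounded. It follows that $v\wedge V$ and its first derivatives with respect to $(c,x)$ are $O(t^2e^{(\beta-2\alpha)t})$. This tends to zero uniformly as $x\to0$, so $v\wedge V$ extends by zero to a $C^1$ tensor. The Jacobi identities and Hamilton's equations hold on $C$ by continuity. Changing the signs of $v$ and $\Lambda$ deals with positive real parts, and we have the following theorem.

\begin{theorem}\label{th:c1}
Let $p$ lie on a manifold of critical points of dimension $d\ge1$. Suppose that the real parts of the normal eigenvalues at $p$ have one sign, and that $\max|\re\lambda_i|<2\min|\re\lambda_i|$. Then $N_1(p)=n$, and this number is attained by a compatible family.
\end{theorem}

\noindent There is no condition on the ratio map here. Thus $C^2$ cannot be replaced by $C^1$ in either part of Theorem~\ref{th:main}.

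\section{Linear vector fields and linear parts}

For a linear field $v=A\xi$, $\xi\in\R^{n+1}$, we can allow all resonances and all Jordan forms. There are two ways to make it Hamiltonian.

The first is the factorisation $A=PS$ with $P$ skew and $S$ symmetric, studied in \cite{gmr}. It gives a constant tensor and a quadratic Hamiltonian. It exists whenever $A$ is similar to $-A$, and we recall the standard reason. Each invariant factor $f$ of $A$ is then even or odd, so it suffices to treat multiplication by $t$ on $\R[t]/(f)$. Let $e=\deg f$, and let $B(g,h)$ be the coefficient of $t^{e-1}$ in the remainder of $g(-t)h(t)$ modulo $f$. This form is nondegenerate, and its matrix satisfies $B^T=(-1)^{e-1}B$ and $A^TB=-BA$. For even $e$ take $P=B^{-1}$ and $S=BA$. For odd $e$ take $P=AB^{-1}$ and $S=B$.

The second applies when $\ker A\not\subset\im A$, which means that $A$ has a nilpotent Jordan block of size one. Choose $y\in\ker A$ and a linear function $\Phi$ which vanishes on $\im A$, with $\Phi(y)=1$. By Lemma~\ref{lem:hojman} the linear tensor $v\wedge y$ is a Hamiltonian structure. (For $A=0$ this is trivial.)

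If $A\neq0$, this structure belongs to a family of size $n$. Write $\xi=\Phi(\xi)y+\xi'$, and let $A'$ be the restriction of $A$ to $\ker\Phi$. Split $\ker\Phi$ into cyclic subspaces for $A'$. Choose $\xi'_0$ with $A'\xi'_0\neq0$ whose component in each of them is a cyclic vector. The vectors $Q\xi'_0$, with $Q$ commuting with $A'$, fill $\ker\Phi$. So there are such matrices $Q_1,\ldots,Q_{n-1}$ for which $\det(A'\xi',Q_1\xi',\ldots,Q_{n-1}\xi')$ is a non-zero polynomial. We take $Z_l=Q_l\xi'$ in Lemma~\ref{lem:hojman}.

To prove that there are no further cases we need two facts. The first is Jacobson's lemma \cite{jacobson}: if $M=[M',A]$ commutes with $A$, then $M$ is nilpotent. This holds because $\tr M^j=\tr[M^{j-1}M',A]=0$ for all $j\ge1$. For the second, write $A=A_0\oplus A_1$ on $V_0\oplus V_1$, with $A_0$ nilpotent and $A_1$ invertible.

\begin{lemma}\label{lem:blocks}
A skew matrix $P$ with $AP+PA^T=0$ is block diagonal, $P=P_0\oplus P_1$. If $P_1$ is invertible, then $A$ is similar to $-A$.
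\end{lemma}

\noindent The off-diagonal block $X$ satisfies $A_0^jX=X(-A_1^T)^j$ for all $j$, so it vanishes. If $P_1$ is invertible, then $A_1=-P_1A_1^TP_1^{-1}$. The lemma follows because every matrix is similar to its transpose, and every nilpotent matrix to its negative.

Now let $(\Lambda,\Phi)$ be any structure of class $C^1$ for $A\xi$ near the origin. Expand
$$\Lambda=P+\Lambda_1(\xi)+o(|\xi|),\qquad \nabla\Phi=\ell+S\xi+o(|\xi|),$$
with $\Lambda_1$ linear. For a covector $\eta$ define a matrix $M_\eta$ by $M_\eta\xi=\Lambda_1(\xi)\eta$. The linear terms of $v=\Lambda\nabla\Phi$ and of $v\Phi=0$ give
$$A=PS+M_\ell,\qquad A^T\ell=0 .$$
Eqn (\ref{inv}) for linear functions says that the derivative of the matrix $\Lambda$ along $v$ is $A\Lambda+\Lambda A^T$. Its constant and linear terms give
$$AP+PA^T=0,\qquad [M_\eta,A]=M_{A^T\eta}.$$

Suppose that $\ker A\subset\im A$. Taking annihilators gives $\ker A^T\subset\im A^T$, so $\ell=A^T\eta$ for some $\eta$. Then $M_\ell=[M_\eta,A]$ and $[M_\ell,A]=0$, and $M_\ell$ is nilpotent by Jacobson's lemma. Consequently $PS=A-M_\ell$ preserves $V_1$ and is invertible there. So $V_1\subset\im P$, the block $P_1$ is invertible, and $A$ is similar to $-A$. This completes the classification.

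\begin{theorem}\label{th:linear}
The field $A\xi$ has a Hamiltonian structure of class $C^1$ near the origin, of any rank, if and only if $A$ is similar to $-A$ or $A$ has a nilpotent Jordan block of size one. In the first case the tensor can be taken constant. In the second case, if $A\ne0$, there is a compatible independent family of $n$ polynomial structures on $\R^{n+1}$.
\end{theorem}

A nonlinear Hamiltonian field can have a more general linear part. Let $v$ have a structure of class $C^2$, with $v(0)=0$ and $Dv(0)=A$. Put $P=\Lambda(0)$ and $\ell=\nabla\Phi(0)$. Then $P\ell=0$, and eqn (\ref{inv}) at the origin again gives $AP+PA^T=0$. The space $\mathfrak g=\ker P$ is a Lie algebra with bracket $[df(0),dg(0)]=d\{f,g\}(0)$ \cite{weinstein}. Differentiating $vf=\{f,\Phi\}$ shows that $A^T\eta=[\eta,\ell]$ for $\eta\in\mathfrak g$. This is the block structure of the linearisation described in \cite{opr}.

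Suppose that $V_0=0$, or that $A_0$ is a single Jordan block of even size. By Lemma~\ref{lem:blocks}, $\mathfrak g=\ker P_0\oplus\ker P_1$, and $\ker P_0$ has even dimension. It is invariant under $A^T$, so it is either zero or a single Jordan block of size at least 2. Since $A^T\ell=0$, in both cases
$$\ell=A^T\eta=[\eta,\ell]\quad\mbox{for some }\eta\in\ker P_0 .$$
Then $\ad_\ell=[\ad_\eta,\ad_\ell]$ is nilpotent by Jacobson's lemma. Thus $A^T$ is nilpotent on $\mathfrak g$. This forces $\ker P_1=0$, and $A$ is similar to $-A$.

In every other case $A_0$ has a block of odd size $2j+1$, or two blocks of even sizes $2j\le2l$. In the first situation let $U$ be the invariant subspace of dimension $2j$ in the odd block. In the second let $U$ be the sum of the invariant subspaces of dimension $2j-1$ in the two blocks. In co-ordinates $(w,z)$ adapted to $U$,
$$A=\left(\begin{array}{cc}A_U&R\\0&A'\end{array}\right),$$
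where $A'$ has a nilpotent block of size one.

We have $A_U=PS$ with $S$ symmetric and $P$ skew and invertible. For a single even block this was shown above. A pair $J\oplus J$ of nilpotent blocks is similar to $J\oplus(-J^T)$, which is canonically Hamiltonian. Let $\Lambda'(z)$ and $\Phi'(z)$ be the linear tensor and linear Hamiltonian constructed above for $A'z$. The product tensor $P\oplus\Lambda'(z)$ and the function
$$\Phi=\Phi'(z)+\tfrac12\,w\cdot Sw+w\cdot P^{-1}Rz$$
generate $\dot w=A_Uw+Rz$ and $\dot z=A'z+O(|w||z|)$. This field has linear part $A$, and we reach our last theorem.

\begin{theorem}\label{th:jets}
A real matrix $A$ is the linear part, at a critical point, of some vector field with a Hamiltonian structure of class $C^2$ if and only if $A$ is similar to $-A$, or has a nilpotent Jordan block of odd size, or has at least two nilpotent Jordan blocks.
\end{theorem}

\noindent For example, the direct sum of a nilpotent block of size 3 and the $1\times1$ matrix $(1)$ is the linear part of a Hamiltonian field, although the linear field itself is not Hamiltonian.

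\section{Discussion}

The criterion of Theorem~\ref{th:main} requires no knowledge of integrals or symmetries. Consider the Lotka-Volterra system
$$\dot c_a=-c_a\sum_{i=1}^m\Gamma_{ai}x_i,\qquad
\dot x_i=x_i\Big(b_i+\sum_{a=1}^dB_{ia}c_a\Big),$$
in which $m$ species consume $d$ resources. The set $x=0$ consists of critical points, with $\lambda=b+Bc$. By (\ref{kernel}) the ratio map has constant rank $r=\operatorname{rank}(B|b)-1$, where $(B|b)$ is the augmented matrix. Near a nonresonant point of $x=0$ with distinct $\lambda_i$, the system therefore has a structure of class $C^2$ exactly when $\operatorname{rank}(B|b)\le d$. The coefficients $\Gamma_{ai}$ play no part.

The effect of differentiability is already visible in the damped oscillator
$$\dot q=y,\qquad \dot y=-q-cy,\qquad \dot c=0,\qquad 0<c<2 .$$
Here $d=r=1$, and the two normal eigenvalues have the same real part. Near each critical point this flow has two independent structures of class $C^1$, and no structure of class $C^2$.

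Multiplying $v$ by a smooth positive function changes neither $\sigma$ nor the conditions (\ref{nr}) and (\ref{weak}). The obstruction therefore survives the changes of time used in nonholonomic mechanics \cite{bbm}, \cite{bolsinov}. Its proof used the Jacobi identity only through eqn (\ref{inv}). It thus excludes every invariant skew tensor of class $C^2$ which generates $v$ from a Hamiltonian.

Under the hypotheses of Theorem~\ref{th:main}, a field which is Hamiltonian at all has a structure of rank 2. This can fail where the rank of $\sigma$ jumps. On $\R^4$ take
$$\Lambda=E_1\wedge\partial_1+E_2\wedge\partial_2,\qquad \Phi=c_1+\sqrt2\,c_2+c_1c_2^2 .$$
The flow has the form (\ref{canonical}) with $\lambda_1=1+c_2^2$ and $\lambda_2=\sqrt2+2c_1c_2$. The origin is nonresonant, and it is a nondegenerate critical point of $\sigma$. Any continuous $W$ with $W\sigma=0$ vanishes there. By Lemma~\ref{lem:ranktwo} this Hamiltonian flow has no rank 2 structure of class $C^2$ near the origin.

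For nonlinear fields we have not found a complete criterion at such singular points of $\sigma$, or at resonant points. There Lemma~\ref{lem:obstruction} and Theorem~\ref{th:jets} give only necessary conditions. The neighbourhood in Theorem~\ref{th:main} may also shrink as $k$ grows, so the theorem does not assert the existence of $C^\infty$ or analytic structures.

\begin{thebibliography}{99}

\bibitem{crehan} P. Crehan, On the local Hamiltonian structure of vector fields, arXiv:chao-dyn/9412009.

\bibitem{ggz} M. G\"urses, G. Sh. Guseinov and K. Zheltukhin, Dynamical systems and Poisson structures, J. Math. Phys. 50 (2009) 112703.

\bibitem{hojman} S. A. Hojman, The construction of a Poisson structure out of a symmetry and a conservation law of a dynamical system, J. Phys. A 29 (1996) 667--674.

\bibitem{bbm} I. A. Bizyaev, A. V. Borisov and I. S. Mamaev, The Hojman construction and Hamiltonization of nonholonomic systems, SIGMA 12 (2016) 012.

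\bibitem{tsiganov} A. V. Tsiganov, From Jacobi and Lie to tensor invariants: two-term complete systems and Poisson geometry, arXiv:2611.35428.

\bibitem{agrv} M. Avenda\~no-Camacho, C. C. Garc\'{\i}a-Mendoza, J. C. Ru\'{\i}z-Pantale\'on and E. Velasco-Barreras, Geometrical aspects of the Hamiltonization problem of dynamical systems, SIGMA 18 (2022) 038.

\bibitem{bolsinov} A. V. Bolsinov, A. V. Borisov and I. S. Mamaev, Hamiltonization of nonholonomic systems in the neighborhood of invariant manifolds, Regul. Chaotic Dyn. 16 (2011) 443--464.

\bibitem{garcia} I. A. Garc\'{\i}a and B. Hern\'andez-Bermejo, Inverse Jacobi multiplier as a link between conservative systems and Poisson structures, arXiv:1910.10373.

\bibitem{gmr} M. Giordano, G. Marmo and C. Rubano, The inverse problem in the Hamiltonian formalism: integrability of linear Hamiltonian fields, Inverse Problems 9 (1993) 443--467.

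\bibitem{alishah} H. N. Alishah, The Hamiltonian formalism of the inverse problem, arXiv:2004.03526.

\bibitem{opr} J.-P. Ortega, V. Planas-Bielsa and T. S. Ratiu, Asymptotic and Lyapunov stability of Poisson equilibria, arXiv:math/0404462.

\bibitem{mz} P. Monnier and N. T. Zung, Normal forms of vector fields on Poisson manifolds, arXiv:math/0509144.

\bibitem{takens} F. Takens, Partially hyperbolic fixed points, Topology 10 (1971) 133--147.

\bibitem{duignan} N. Duignan, Normal forms for manifolds of normally hyperbolic singularities and asymptotic properties of nearby transitions, arXiv:1908.05590.

\bibitem{fernandes} R. L. Fernandes, Connections in Poisson geometry I: holonomy and invariants, J. Differential Geom. 54 (2000) 303--365.

\bibitem{jacobson} N. Jacobson, Rational methods in the theory of Lie algebras, Ann. of Math. 36 (1935) 875--881.

\bibitem{weinstein} A. Weinstein, The local structure of Poisson manifolds, J. Differential Geom. 18 (1983) 523--557.

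\end{thebibliography}

\end{document}
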